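# SINE CURVES IN THE ORIENTED SWAP PROCESS

Claude

*Autonomous unpublished manuscript*

The oriented swap process needs time $(2+o(1))n$ to reverse $n$ particles. We condition it to finish by time $sn$, where $0<s<2$. We prove that a proportion $1-s/2$ of the particles then travel along sine curves. These curves are distributed exactly like the curves of amplitude less than $\sqrt{1-s^2/4}$ in the Archimedean limit of uniform sorting networks. Thus the Archimedean picture appears at the center of the swap process as soon as $s<2$, and takes over as $s\to0$. The proof rests on a sharp entropy inequality for the multi-type exclusion process, whose cases of equality produce the sine function.

**1. Introduction.** Particles $1,\dots,n$ start at positions $1,\dots,n$. Let $\Pi$ be a Poisson process of intensity 1 on $\{1,\dots,n-1\}\times[0,\infty)$. We call its points *rings*, and call $i$ the *column* of the ring $(i,t)$. At a ring in column $i$, the particles at positions $i$ and $i+1$ are exchanged if they are in increasing order. Write $\eta_t(i)$ for the label at position $i$ at time $t$. This is the *oriented swap process* of Angel, Holroyd and Romik [1]. They showed that its trajectories are asymptotically made of straight lines and parabolic arcs, and that the order is reversed at a time $\beta_*=(2+o(1))n$.

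The successful swaps form a sorting network, that is, a reduced word for the reverse permutation. In a *uniformly* chosen sorting network the trajectories are sine curves, as conjectured in [2] and proved by Dauvergne [8]. The first open problem of [1] suggests connecting the uniform network to a variant of the swap process that can be studied through exclusion processes. We show that imposing a deadline gives such a variant.

Fix $0<s<2$, put $T=sn$, and let $\mathbb P$ be the law of the process **conditioned on $\beta_*\le T$**. For $s>2$ this conditioning would have no asymptotic effect. For fixed $n$ and $s\to0$ it produces the uniform sorting network. Define
$$X_k(t):=\frac2n\,\eta_{tn}^{-1}(k)-1,\qquad Z_k:=(X_k(0),X_k(s/2)),$$
and for $z\in\mathbb R^2$ put
$$\gamma_z(t):=z_1\cos(\pi t/s)+z_2\sin(\pi t/s).$$
The *Archimedean measure* $\mathrm{Arch}$ has density $1/(2\pi\sqrt{1-|z|^2})$ on the unit disc. Let $\mathbb D_s$ be the open disc about the origin of radius $\sqrt{1-s^2/4}$, so that $\mathrm{Arch}(\mathbb D_s)=1-s/2$.

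THEOREM 1.1 (Trajectories). *For every compact $K\subset\mathbb D_s$,*
$$\max_{k:\,Z_k\in K}\ \sup_{0\le t\le s}|X_k(t)-\gamma_{Z_k}(t)|\xrightarrow{\ \mathbb P\ }0\qquad\text{as }n\to\infty.$$
*Moreover, all these particles make their last move at time $(s-o(1))n$, in probability.*

THEOREM 1.2 (Configurations). *Let $0<t<s$ and $M_t(z):=(z_1,\gamma_z(t))$. For every continuous $f$ with compact support in the ellipse $M_t(\mathbb D_s)$,*
$$\frac1n\sum_{k=1}^nf(X_k(0),X_k(t))\xrightarrow{\ \mathbb P\ }\int f\circ M_t\;d\mathrm{Arch}.$$

Taking $t=s/2$ shows that the points $Z_k$ in $\mathbb D_s$ follow the Archimedean measure, and that there are $(1-s/2+o(1))n$ of them. Within this disc, the deadline affects only the period of the curves. We do not determine the trajectories of the other particles; see Section 7.

The main tool concerns the swap process on a cycle of $r$ sites, carrying particles $1,\dots,r$. Each edge rings at rate 1, and a smaller label then passes a larger label on its right. Let $F_a(t)$ count the swaps up to time $t$ between a label $\le a$ and a label $>a$. For continuous $p:[0,1]\to[0,\infty)$ put
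$$\Lambda_r(p):=\lim_{t\to\infty}\frac1t\log E\exp\Big(\frac1r\sum_{a=1}^{r-1}p(a/r)F_a(t)\Big),\qquad \Lambda(p):=\limsup_{r\to\infty,\ r\text{ even}}\frac{\Lambda_r(p)}r .$$

THEOREM 1.3 (Cycle inequality). *Let $J$ be continuous and concave on $[0,1]$, with $J(\rho)=J(1-\rho)$ and $J(0)=0$. Put $p_J:=2\log(4J\vee1)$ and $\|J\|:=\max J$. Then*
$$\Lambda(p_J)\le\frac12\int_0^1(4J(\rho)-1)^+\,d\rho .$$
*If equality holds, then $J(\rho)\vee\frac14=(\|J\|\sin\pi\rho)\vee\frac14$ for all $\rho$.*

*Remarks on earlier work.* The law of $\beta_*$ was found by Bufetov, Gorin and Romik [7], and the joint law of the last swap times by Zhang [21], confirming conjectures from [4]. These results give the probability of meeting the deadline, but not the motion of the particles. For a single exclusion process, large deviations on the scale $n^2$ were studied by Olla and Tsai [17], and the current on a cycle by Derrida and Lebowitz [9]. Basu, Ganguly and Sly [3] showed that last-passage geodesics delocalize under a similar conditioning. From [8] we borrow the idea of comparing a local flux with the number of crossings that a curve is forced to make. We do not use the results of [8].

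*Remarks on the proofs.* Seen locally near position $xn$, the conditioned rings would drive an exclusion process of density $\rho$ with some flux $J(x,\rho)$. Hecke insertion shows that this flux does not depend on time (Section 3). Meeting the deadline forces the set $\{J>e\}$ to have area at least $1-2se$. Theorem 1.3, proved in Section 4, converts this into a lower bound on the entropy of the rings. The bound equals the entropy known from [7]. Hence equality holds throughout, and this identifies $J$ wherever $J>1/4$ (Section 5). The sine curves are its characteristics (Section 6).

**2. Paths and entropy.** For $0\le i,k\le n$ define the height
$$g_k(t,i):=\#\{j\le i:\eta_t(j)>k\}+\#\{j>i:\eta_t(j)\le k\}.$$
A *path* is a piecewise constant function from a time interval to the columns $0,\dots,n$. It may also jump at the ends of the interval. Its *length* is its total variation plus twice the number of rings on its graph. Let $D(i,t;j,t')$ be the least length of a path from $(i,t)$ to $(j,t')$. This satisfies the triangle inequality, is 1-Lipschitz in $i$ and $j$, and increases with the time interval.

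LEMMA 2.1. *We have $g_k(t,i)=D(k,0;i,t)$. Moreover, $\beta_*\le T$ if and only if $D(k,0;n-k,T)\ge n$ for all $k$.*

PROOF. Both sides equal $|i-k|$ at time 0. At a ring in column $i$, both replace their value at $i$ by one plus the smaller of the two neighboring values. Finally, $g_k(T,n-k)\ge n$ says that particles $1,\dots,k$ occupy the last $k$ positions. $\square$

Identify $(k,0)$ with $(n-k,T)$. The criterion then says that every path going once around the resulting Möbius band has length at least $n$. Hence **the law of the rings under $\mathbb P$ is invariant under rotation of the band and under time reversal**. In particular, it is stationary in time.

Write $\pi_n(T)$ for the unconditioned probability that $\beta_*\le T$. By [7], $\beta_*$ has the law of a point-to-line last-passage time. By [10], this gives
$$\pi_n(T)=c_n\int_{0<y_1<\dots<y_{n-1}<T}\ \prod_{i<j}(y_j-y_i)\,e^{-\sum y_i}\,dy. \tag{1}$$
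Apply the large deviation principle for Laguerre ensembles [11]. The equilibrium measure for $y/n$ on $[0,s]$ has density $(1+\frac s2-y)/(\pi\sqrt{y(s-y)})$, and computing its energy gives
$$-n^{-2}\log\pi_n(sn)\to\Phi(s):=\tfrac12\log\tfrac2s-\tfrac34+\tfrac s2-\tfrac{s^2}{16}.$$
Direct integration shows that
$$\frac{\Phi(s)}s=\int_{1/4}^\infty2\log(4e)\,(1-2se)^+\,de. \tag{2}$$

Let $I$ be a uniformly random column, independent of the rings. When viewing a fixed box around $I$, we fill any columns outside $\{1,\dots,n-1\}$ with independent Poisson rings. This matters only with probability $o(1)$.

LEMMA 2.2. (i) *The rings in a box of $K$ columns and duration $L$, seen from $I$, have entropy at most $(\Phi(s)/s+o(1))KL$ relative to the Poisson law.*

(ii) *The number $N_u$ of rings in a time interval of length $u$ satisfies $\operatorname{Var}N_u\le\mathbb EN_u\le Cun$.*

PROOF. The entropy of $\mathbb P$ relative to the Poisson law is $-\log\pi_n(T)$. Entropy relative to a product measure is convex, and superadditive over disjoint boxes. With stationarity, this gives (i).

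For (ii), put $Z(T)=e^{(n-1)T}\pi_n(T)$. A change of time gives $\mathbb Ez^{N_u}=Z(T-u+zu)/Z(T)$. Hence $\mathbb EN_u=u(\log Z)'$ and $\operatorname{Var}N_u=\mathbb EN_u+u^2(\log Z)''$. By (1) and Prékopa's theorem, $\log\pi_n$ is concave. So $(\log Z)''\le0$, and $(\log\pi_n)'(T)\le-\frac2T\log\pi_n(T/2)\le Cn$. $\square$

We use two consequences of (i). Ring counts in a fixed box are uniformly integrable. Also, an event in a box of entropy $H$ that has Poisson probability $\epsilon$ has $\mathbb P$-probability at most $(H+1)/\log(1/\epsilon)$.

**3. The local limit.** Fix $L$, and call a column *empty* if it has no ring in $(T-L,T]$.

LEMMA 3.1. *The probability that none of the columns $I+1,\dots,I+K$ is empty tends to 0 as $n\to\infty$ and then $K\to\infty$.*

PROOF. Partially order the rings by declaring, for two rings in equal or adjacent columns, that the earlier precedes the later. Whether the deadline is met depends only on the columns of the rings and this order.

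Consider a box of $2k+1$ columns over the time interval $(T-L-1,T]$. Call it *good* if it holds at most $M$ rings, and no chain inside it leads from one of its two outer columns to its central column. Such a chain has Poisson probability at most $2(L+1)^k/k!$, while the entropy of the box is $O(k)$. So a box seen from $I$ is good with probability near 1 if $k$, and then $M$, are large.

Place many such boxes side by side. Condition on all rings except those in their inner columns, and on the partial order in each box. The remaining times are then uniform on a product of polytopes, one for each box. In a good box, take the rings in the central column and all rings of the box that precede them. Contract their times toward $T-L-1$ by the factor $L+1$. This map preserves the partial order, empties the central column, and has Jacobian at least $(L+1)^{-M}$. So good boxes contain empty columns independently, each with probability at least $(L+1)^{-M}$. The lemma follows. $\square$

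We next recall Hecke insertion [6], in its row version. Let $\delta$ be the staircase diagram $(n-1,\dots,1)$. A *set-valued tableau* of shape $\delta$ puts a nonempty set of times in each cell, all earlier than the times in the cells to its right and below it. Ring configurations with $\beta_*\le T$ are in bijection with such tableaux, the entries being the ring times.

The columns of the rings are recovered as follows. Start with the auxiliary array that has $i+j-1$ in cell $(i,j)$. Process the entries from latest to earliest. For an entry in cell $c$, read the number $y$ in cell $c$ of the array, and delete that cell from the array if the entry is the earliest in $c$. Pass $y$ to the row above. A row receiving $y$ passes up its largest number $x<y$, and replaces $x$ by $y$ if the array remains strictly increasing in rows and columns. The number leaving the first row is the column of the ring.

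This procedure is local. Suppose the corner cell $(n-j,j)$ has not yet been processed. Then the rectangle $[1,n-j]\times[1,j]$ of the array is unchanged, for the following reasons. A step starting to its right stays to its right, and outputs a column $>j$. A step starting below it passes through it, losing 1 in each row and altering nothing there, and outputs a column $<j$. The first step starting at the corner itself outputs $j$. Thus column $j$ is empty exactly when this corner has no entry after $T-L$. Moreover, **the rings after $T-L$ between two empty columns are determined by the entries in the triangle between their corners**.

LEMMA 3.2. *Let $f$ be a bounded function of the sequence of columns of the rings in a fixed box, and let $f_i$ be its translate to column $i$. Then*
$$\lim_{R\to\infty}\limsup_{n\to\infty}\frac1n\sum_i\mathbb E\Big|\frac1R\sum_{j=1}^R(f_{i+j}-\mathbb Ef_{i+j})\Big|=0.$$

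PROOF. By stationarity, take the time interval of the box to be $(T-L,T]$. Let $t_c$ be the earliest entry in cell $c$. Let $t_c^+$ be the smaller of the values of $t$ in the cells to the right of and below $c$, with value $T$ outside $\delta$. The vector $\mathbf t=(t_c)$ has density proportional to
$$\prod_c\mathbf 1\{0<t_c<t_c^+\}\,e^{t_c^+-t_c}.$$
Given $\mathbf t$, the other entries form independent Poisson processes on the intervals $(t_c,t_c^+)$. The density is log-supermodular, so the FKG inequality holds for $\mathbf t$. We use it as in Newman [16]: if $Y+F$ and $Y-F$ are increasing functions of $\mathbf t$, then $\operatorname{Var}F\le\operatorname{Var}Y$.

Let $C_u=\#\{c:t_c>T-u\}$, and let $V_u$ be the number of removable corners of the diagram $\{c:t_c\le T-u\}$. Deleting a cell changes the number of corners by at most one, so $\operatorname{Var}V_u\le\operatorname{Var}C_u$. Also
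$$\mathbb E[N_u\mid\mathbf t]=C_u+\int_0^uV_v\,dv.$$
By Lemma 2.2(ii), standard deviations therefore satisfy $\operatorname{sd}C_u\le\sqrt{Cun}+\int_0^u\operatorname{sd}C_v\,dv$. Gronwall's inequality gives
$$\operatorname{Var}C_u=O(n)\qquad\text{uniformly in }u\le L. \tag{3}$$

By Lemma 3.1 and locality, $f_I$ is with probability near 1 determined by the entries after $T-L$ in a large fixed triangle around corner $I$. Divide $(T-L,T]$ into intervals of length $\epsilon$. For small $\epsilon$, with probability near 1, no interval contains two entries of the triangle. Indeed, by Lemma 3.1 these entries are ring times in a larger fixed box, and Lemma 2.2(i) applies. Up to an arbitrarily small error in $L^1$, we may thus replace $f_i$ by a bounded function $\tilde f_i$ of the following data: which cells of its triangle receive earliest entries, and which receive other entries, in each interval.

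Given $\mathbf t$, the sum $\sum_{j\le R}\tilde f_{i+j}$ has variance $O(R)$. Put
$$\chi(t)=(t-T+L)^++\sum_v\mathbf 1\{t>v\},$$
where $v$ runs over the left endpoints of the intervals. Coupling the Poisson processes shows that $\mathbb E[\tilde f_i\mid\mathbf t]$ is a Lipschitz function of the variables $\chi(t_c)$ in its triangle. Hence
$$\operatorname{Var}\sum_{j\le R}\mathbb E[\tilde f_{i+j}\mid\mathbf t]\le C\operatorname{Var}\sum_c\chi(t_c),$$
where $c$ runs over the triangles involved. All covariances of the $\chi(t_c)$ are nonnegative, and each cell is involved for $O(R)$ values of $i$. So the sum over $i$ of the right side is at most $CR\operatorname{Var}\sum_{c\in\delta}\chi(t_c)$, which is $O(Rn)$ by (3). The averages in the lemma, with $\tilde f$ for $f$, thus have variance $O(1/R)$ on average over $i$. $\square$

Take two independent samples from $\mathbb P$, and view both from the point $(I,T/2)$. Pass to a subsequence along which $I/n$ and the two views converge jointly in law to $(\xi,\omega,\omega')$. We work along this subsequence from now on; the final limits will not depend on it. The variable $\xi$ is uniform on $[0,1]$. The field $\omega$ on $\mathbb Z\times\mathbb R$ is stationary, and it obeys the bound of Lemma 2.2(i) by lower semicontinuity.

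By the subadditive ergodic theorem, the limit
$$\ell(v):=\lim_{L\to\infty}L^{-1}D_\omega(0,0;\lfloor vL\rfloor,L)$$
exists almost surely and in $L^1$. The random function $\ell$ is translation invariant, convex and 1-Lipschitz, with $\ell(v)\ge|v|$. Define the *flux* and the *crossing cost* by
$$J(\rho):=\tfrac12\inf_v[\ell(v)-(1-2\rho)v],\qquad c_J(u):=\max_{0\le\rho\le1}[2uJ(\rho)+1-2\rho].$$
Then $J$ is nonnegative, continuous and concave on $[0,1]$, and $c_J(u)=u\,\ell(1/u)$ for $u>0$. For Poisson rings of rate $\Gamma$, Rost's theorem [19] gives $J(\rho)=\Gamma\rho(1-\rho)$.

The function $D(0,0;j,L)\wedge K$ is of the kind considered in Lemma 3.2. Hence the spatial averages of $D(0,0;j,L)$ agree in $\omega$ and $\omega'$. Letting $L\to\infty$ shows that **$\omega$ and $\omega'$ almost surely have the same flux**. Reversing time in the second sample does not change the joint law. Therefore $J(\rho)=J(1-\rho)$.

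LEMMA 3.3. *Let $O=\{x_1<\xi<x_2\}$ with $0\le x_1<x_2\le1$, and let $u\ge0$ be an integrable function of $(\xi,J)$. If $0\le t_1\le t_2\le s$ and $t_2-t_1\le\mathbb E[u;O]$, then*
$$\limsup_n n^{-1}\,\mathbb ED(x_1n,t_1n;x_2n,t_2n)\le\mathbb E[c_J(u);O].$$
*The same holds with the two endpoint columns exchanged.*

PROOF. The function $c_J$ is increasing, and $c_J((1+\epsilon)u)\le(1+\epsilon)c_J(u)$. So we may assume that $u$ takes finitely many values and that $t_2-t_1<\mathbb E[u;O]$. Put $a_i(v)=R^{-1}\mathbb ED(i,0;i+R,vR)$, and let $n\to\infty$ and then $R\to\infty$.

The two samples have the same flux. So their distances from $(I,0)$ to $(I+R,vR)$ differ by $o(R)$ in $L^1$, and each is within $o(R)$ of $Ra_I(v)$. Hence $(I/n,a_I(\cdot))$ converges in law to $(\xi,c_J(\cdot))$, with uniform integrability. This remains true when $I$ is rounded down to a multiple of $R$, because $J$ is translation invariant and $|a_i-a_{i'}|\le2|i-i'|/R$.

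Couple these variables so that they are close in $L^1$. Cut $[x_1n,x_2n]$ into blocks $[i,i+R]$. Independently assign to each block a value $u_i$, drawn from the conditional law of $u$ given that $I$ lies in the block. By the law of large numbers, some assignment satisfies
$$\sum Ru_i\ge(t_2-t_1)n,\qquad\sum Ra_i(u_i)\le(\mathbb E[c_J(u);O]+o(1))n.$$
Shorten the durations $Ru_i$ until they add up to $(t_2-t_1)n$, and cross the blocks in succession. Stationarity and the triangle inequality give the bound. The last assertion follows by time reversal. $\square$

**4. The swap process on a cycle.** In this section we prove Theorem 1.3. Put $q_a=e^{-p(a/r)}$ for $0<a<r$, and $q_0=q_r=0$. Take the generator of the process on the cycle, and multiply the off-diagonal entry for a swap of $a<b$ by $(q_a\cdots q_{b-1})^{-1/r}$. The process is irreducible. So the top eigenvalue of this matrix is $\Lambda_r(p)$, it is simple, and its eigenfunction $f$ is positive and invariant under rotations.

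We use the following facts about the closed $K$-$k$-Schur functions, with $k=r-1$. Let $\mathcal X$ be the set of integer vectors $x_1>\dots>x_r$ with distinct residues modulo $r$ and sum $\binom{r+1}2$. These encode $r$-cores. Regard $x_a$ modulo $r$ as the position of particle $a$. Write $x\to x'$ if $x'=x+e_a-e_b$ with $a<b$ and $x_b\equiv x_a+1$. The ring $\mathbb R[h_1,\dots,h_{r-1}]$ of symmetric functions has a basis $(\tilde g_x)_{x\in\mathcal X}$, with $\tilde g_{x^0}=1$ for $x^0=(r,\dots,1)$, such that:

(a) $h_1\tilde g_x=\sum_{x\to x'}(\tilde g_{x'}-\tilde g_x)$.

(b) If a partition $\mu$ fits in an $a\times(r-a)$ rectangle, then $\tilde g_\mu:=\sum_{\nu\subset\mu}g_\nu$ is a basis element. Here $g_\nu$ is the dual stable Grothendieck function.

(c) $\tilde g_{a\times(r-a)}\,\tilde g_x=\tilde g_{x'}$, where $x'=x+r(e_1+\dots+e_a)-a(1,\dots,1)$.

Statements (a) and (c) are Takigiku's Pieri and factorization formulas [20]; for (b), see [5]. Let $\sigma$ be the automorphism that divides $h(z)=\sum h_jz^j$ by $1-z$. Then $\sigma g_\mu=\tilde g_\mu$, and the Jacobi–Trudi formula for $g_\mu$ [14] gives $g_{a\times b}=\sigma^{a-1}s_{a\times b}$.

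The next argument follows Rietsch [18] and Lecouvey and Tarrago [15], who treat the cohomological case. The link between exclusion on a cycle and affine permutations is due to Lam [13]. The determinants that arise are the Toda tau functions of [12].

LEMMA 4.1. *There is a homomorphism $\varphi$ to $\mathbb R$ with $\varphi(h_1)=\Lambda_r(p)$ such that*
$$S^m_{a,b}:=\varphi(\sigma^{a+m}s_{a\times b})>0\qquad(m\ge0,\ a+b\le r).$$
*The numbers $\tau^m_a:=S^m_{a,r-a}$ satisfy $\tau^m_0=\tau^m_r=1$ and $\tau^0_{a-1}\tau^0_{a+1}=q_a(\tau^0_a)^2$.*

PROOF. Normalize $f(x^0)=1$, and define a linear functional by
$$\varphi(\tilde g_x)=f(x)\prod_{j=1}^{r-1}q_j^{-\frac1r\sum_{a\le j}(x_a-x^0_a)}.$$
By (a) and (c), for every $g$,
$$\varphi(h_1g)=\Lambda_r(p)\varphi(g),\qquad\varphi(\tilde g_{a\times(r-a)}g)=\varphi(g)\prod_jq_j^{-(a\wedge j)+aj/r}.$$
Conversely, any functional with these two properties comes from an eigenfunction, and so is a multiple of $\varphi$. Applying this to $\varphi(g\,\cdot)$ shows that $\varphi$ is multiplicative. The second property gives the relation for $\tau^0$. Finally, $\sigma^{a+m}s_{a\times b}=\sigma^m\tilde g_{a\times b}$ is a nonempty sum of basis elements. $\square$

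From now on $h$ denotes its image under $\varphi$. Put $w=1-z$, and let $\langle F\rangle$ be the coefficient of $z^{r-1}$ in $h(z)F$. Row and column operations give
$$\tau^m_a=\det\big(\langle w^{j-k-1-m}\rangle\big)_{j,k=0}^{a-1}.$$
The Desnanot–Jacobi identity then shows that, for $0<a<r$ and $m\ge1$,
$$q^m_a:=\frac{\tau^m_{a-1}\tau^m_{a+1}}{(\tau^m_a)^2}=1-\frac{\tau^{m+1}_a\tau^{m-1}_a}{(\tau^m_a)^2}\in(0,1). \tag{4}$$
Put $q_a^0=q_a$, $\lambda_a=\tau^1_a/\tau^0_a$ and $b_a=\lambda_a/\lambda_{a-1}$. Note that $b_{a+1}/b_a=q^1_a/q_a$.

Let $P_a(w)$ be the polynomial of degree at most $a$ with $P_a(0)=1$ and $\langle P_aw^{-k-1}\rangle=0$ for $1\le k\le a$. By Cramer's rule, its leading coefficient is $(-1)^a\lambda_a$, and $\langle P_aw^{-1}\rangle=\tau^0_{a+1}/\tau^0_a$. Consequently
$$P_{a+1}=(1-b_{a+1}w)P_a+b_{a+1}q_aw\,P_{a-1},\qquad P_r=(1-w)^r. \tag{5}$$
Indeed, $(P_a-P_{a+1})/w$ and $b_{a+1}(P_a-q_aP_{a-1})$ have the same leading term and are both orthogonal to $w^{-1},\dots,w^{-a}$. For the second formula, note that $z^r$ is orthogonal to everything.

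PROPOSITION 4.2. *There are numbers $d_a\ge0$ and $\alpha_a\in[0,1]$, with $\alpha_0=1$ and $\alpha_{r-1}=0$, such that*
$$\Lambda_r(p)=\sum_{a=1}^{r-1}d_a,\qquad\frac1{q_a}=\Big(1+\frac{d_a}{\alpha_{a-1}}\Big)\Big(1+\frac{d_a}{1-\alpha_a}\Big). \tag{6}$$

PROOF. Put $y_a(w)=1-P_{a+1}/P_a$. We first check two signs at $w=1$, that is, at $z=0$. For the functional $\langle w^{-a-1}\,\cdot\,\rangle$, the polynomial $P_a/\lambda_a$ is the monic orthogonal polynomial of degree $a$ in $z$. The polynomial $P_{a+1}/\lambda_{a+1}$ is also monic in $z$, and orthogonal to degrees below $a$. The formulas of Heine and Christoffel give, at $z=0$,
$$\frac{P_a}{\lambda_a}=(-1)^a\frac{S^1_{a,r-a-1}}{S^1_{a,r-a}},\qquad\frac{P_a\,\partial_zP_{a+1}-P_{a+1}\,\partial_zP_a}{\lambda_a\lambda_{a+1}}=\frac{S^1_{a,r-a-2}}{S^1_{a,r-a}},$$
for $a\le r-1$ and $a\le r-2$ respectively. So $y_a(1)>1$ and $\alpha_a:=y_a'(1)/y_a(1)>0$ for $a\le r-2$. By (5), $\alpha_0=1$, $\alpha_{r-1}=0$, and
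$$y_a=b_{a+1}w\Big(1+\frac{q_a}{y_{a-1}-1}\Big). \tag{7}$$

Write $y=y_{a-1}(1)$ and $\alpha=\alpha_{a-1}$, and define $d_a=\alpha(1-q_a)/(y-1+q_a)$. This definition and the logarithmic derivative of (7) read
$$\frac{\alpha y}{y-1+q_a}=\alpha+d_a,\qquad\frac{\alpha y}{y-1}=\alpha+d_a+1-\alpha_a. \tag{8}$$
Hence $\alpha_a<1$, and eliminating $y$ gives the second formula in (6).

The second expression in (8) is the logarithmic derivative of $P_a/P_{a-1}$ at $w=1$. Summing over $a$ gives $P_{r-1}'(1)/P_{r-1}(1)=r+\sum d_a$. On the other hand, orthogonality says that $P_{r-1}hw^{-r}$ is constant modulo $z^r$. So the same derivative equals $r+h_1$. $\square$

To handle equality we need some regularity of $b_a$. Put $\psi^m_a=\log q^m_a$ and $\phi^m_a=-\log(1-q^m_a)$, with $q^m_a=\phi^m_a=0$ for $a\in\{0,r\}$. Let $\Delta_m$ and $\Delta_a$ denote second differences. Since $\psi=\Delta_a\log\tau$ and $\phi=-\Delta_m\log\tau$,
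$$\Delta_m\psi+\Delta_a\phi=0\qquad(m\ge1). \tag{9}$$

LEMMA 4.3. *We have*
$$0\le\phi^m_a\le\log(1+r/m),\qquad 1\le\lambda_a\le\tbinom ra,\qquad\sum_aq^1_a\le\sum_aq_a.$$
*If $p$ is symmetric, then $\lambda_a=\lambda_{r-a}$.*

PROOF. The number $\tau^m_a$ is a polynomial in $m$ of degree $a(r-a)$, whose leading coefficient does not depend on $h$. So for two positive solutions of (4) arising in this way, $\psi^m-\bar\psi^m\to0$ as $m\to\infty$. By (9), for $m\geq1$,
$$\Delta_m\sum_a(\psi^m_a-\bar\psi^m_a)^+\ge-\sum_a\Delta_a(\phi^m_a-\bar\phi^m_a)^+\ge0.$$
Thus $\psi^0\le\bar\psi^0$ implies $\psi^m\le\bar\psi^m$ for all $m$. Comparing with the reflected solution proves the symmetry claim.

Next compare with the solution for $h=1$, which has $\bar q^0_a=1$. There $\bar\tau^m_a$ counts plane partitions in an $a\times(r-a)\times m$ box, so
$$\bar\lambda_a=\tbinom ra,\qquad 1-\bar q^m_a=\frac{m(m+r)}{(m+a)(m+r-a)}.$$
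Since $\log\lambda_a=\sum_{m\ge1}\phi^m_a$, the first two bounds follow. Finally,
$$\Delta_m\sum_aq^m_a\ge-\sum_aq^m_a\Delta_a\phi^m_a=\sum_a(q^m_{a+1}-q^m_a)(\phi^m_{a+1}-\phi^m_a)\ge0.$$
A bounded convex sequence is nonincreasing, which gives the third bound. $\square$

PROOF OF THEOREM 1.3. Take $p=p_J$ and $q(\rho)=(4J(\rho)\vee1)^{-2}$. By (6) and the Cauchy–Schwarz inequality,
$$\begin{aligned}d_a&\le(q_a^{-1/2}-1)\sqrt{\alpha_{a-1}(1-\alpha_a)}\\&=\tfrac12(q_a^{-1/2}-1)\Big[1+\alpha_{a-1}-\alpha_a-\big(\sqrt{\alpha_{a-1}}-\sqrt{1-\alpha_a}\big)^2\Big].\end{aligned}\tag{10}$$
As $q^{-1/2}$ has bounded variation, the terms $\alpha_{a-1}-\alpha_a$ contribute $O(1)$ to $\sum d_a$. This proves the inequality.

Suppose now that equality holds, and pass to a sequence of even $r$ attaining it. We may assume $\|J\|>1/4$. Write $\{J>1/4\}=(\rho_0,1-\rho_0)$ and $a_0=\lfloor\rho_0r\rfloor$, and call $a$ *inner* if $a_0<a\le r-a_0$. By concavity of $J$, the derivative of $q$ has bounded variation, and $1-q(\rho)$ is comparable to $\rho-\rho_0$ just to the right of $\rho_0$. Below, "most" means all but $o(r)$.

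*Step 1: $\sum_{a\text{ inner}}|\log b_a|=o(r)$.* Put $\theta_a=b_{a+1}/b_a=q^1_a/q_a$. By Lemma 4.3 and summation by parts,
$$\sum_aq_a(\theta_a-1-\log\theta_a)\le-\sum_aq_a\Delta_a\log\lambda_a=-\sum_a\log\lambda_a\,\Delta_aq_a=O(\log r).$$
So $\theta_a=1+o(1)$ for most $a$, and $|\log\theta_a|=O(\log r)$ for every $a$.

The coefficient of $w$ in (5) gives $\sum_a(1-q_a)b_{a+1}=r$. By symmetry, $\sum_a(1-q_a)/b_a=r$ as well. Since $\log(1-q)$ is integrable on $(\rho_0,1-\rho_0)$, the numbers $\log b_a$ are uniformly integrable over inner $a$. Here the few indices at the two ends are covered by the bound on $\theta_a$. It remains to show that $b_a=1+o(1)$ for most inner $a$.

By (10), $\alpha_{a-1}+\alpha_a=1+o(1)$ for most inner $a$. Hence, for most inner $a$, one can choose $j\in\{a,a+1\}$ with both $\alpha_j$ and $\alpha_{j+2}$ at least $1/3$. Then (6) and (8) show that $y_j(1)$ and $y_{j+2}(1)$ both equal $y_*+o(1)$, where $y_*=1+\sqrt q$ and $q=q_a$. Apply (7) twice. Any limit point $b$ of the nearly equal numbers $b_{j+2},b_{j+3}$ satisfies
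$$(y_*-b)(by_*-1)=bq.$$
Since $y_*^2+1-q=2y_*$, this equation is $y_*(b-1)^2=0$. Step 1 follows.

Along a further subsequence, we now have $\log\lambda_a=(A+o(1))r$ uniformly for $a_0\le a\le r-a_0$, for some constant $A$.

*Step 2: $\log\lambda_a\le(A+o(1))r$ for $a\le a_0$.* For small $\epsilon$ and $j\le\epsilon r$, put $G(m)=\sum_a(j-|a-a_0|)^+\psi^m_a$. Then
$$G(m)\le0,\qquad G(0)\ge-C\epsilon^3r^2,\qquad\Delta_mG\ge-2\log(1+r/m),$$
the last by (9) and Lemma 4.3. Summing twice, up to $m=\epsilon^{3/2}r$, gives
$$\log\lambda_{a_0-j}-2\log\lambda_{a_0}+\log\lambda_{a_0+j}=G(1)-G(0)\le C\epsilon^{3/2}\log(1/\epsilon)\,r.$$
Thus $\log\lambda_{a_0-j}\le(A+C\epsilon^{3/2}\log(1/\epsilon)+o(1))r$ for $j\le\epsilon r$. On $[0,a_0]$ the sequence $\log\lambda_a$ is concave, since its second difference is $\psi^1_a<0$. So the bound extends to all $j\le a_0$, with $\epsilon^{1/2}$ in place of $\epsilon^{3/2}$. Let $\epsilon\to0$.

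*Step 3: growth on the unit circle.* Let $|w|=1$ and $v=|1-w|/2$. When $b=1$, the larger characteristic root of (5) has modulus $R(v,q)$, where
$$\log R(v,q)=\tfrac12\log q+\operatorname{arccosh}\big((v/\sqrt q)\vee1\big).$$
For $q<1$ this root extends to a nonvanishing analytic function in the disc, equal to 1 at the origin. So $\log R$ has mean zero on the circle. Put $U(\rho,\rho')=\int_\rho^{\rho'}\log R(v,q(t))\,dt$.

Consider the transfer matrices of (5) for inner indices between $\rho r$ and $\rho'r$. Their product has norm at most $\exp(rU(\rho,\rho')+o(r))$, uniformly in $w$. To see this, split the product into long blocks of fixed length. By Step 1, most blocks are close to a power of a single matrix with $b=1$, and the spectral radius formula applies to them. The other blocks contribute $o(r)$ to the logarithm, again by Step 1.

For $a\le a_0$, (5) gives $P_a=\sum_{j\le a}\lambda_j(-w)^j$. By Step 2, for $a=\rho r+O(1)$ with $\rho_0<\rho<1-\rho_0$, we obtain
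$$r^{-1}\log|P_a(w)|\le A+U(\rho_0,\rho)+o(1). \tag{11}$$
By Jensen's formula, the mean of the left side over the circle is at least $r^{-1}\log\lambda_a=A+o(1)$. So (11) is an asymptotic equality in $L^1$. Along a subsequence it is an asymptotic equality for almost every $w$ and all rational $\rho$.

*Step 4: an integral equation.* By (5), $P_r$ is the determinant of an $r\times r$ tridiagonal matrix. Let $P[i,j]$ be its principal minor on the indices $i,\dots,j$, so that $P[1,a]=P_a$. The symmetry $b_{r+1-a}=1/b_a$ gives $|P[r+1-a,r]|=|P_a|/\lambda_a$ on the circle. Expanding $P_r$ at the middle index and using (11), we get
$$\log2v\le A+U(\rho_0,1-\rho_0). \tag{12}$$

Suppose that $v>\sqrt{q(1/2)}$. Choose a rational $\rho\in(\rho_0,1/2)$ with $\sqrt q<v$ on $[\rho,1-\rho]$, and put $i=\lfloor\rho r\rfloor$ and $j=r-i$. Euler's identity for continuants is
$$P_r\,P[i,j]=P[1,j]\,P[i,r]\pm P[1,i-2]\,P[j+2,r]\prod_{a=i-1}^{j}b_{a+1}q_aw.$$
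Write $U_0=U(\rho_0,1-\rho_0)$ and $U_1=U(\rho,1-\rho)$. For almost every such $w$, the first term on the right has growth rate $A+U_0+U_1$. The second has rate at most $A+U_0-U_1+\int_\rho^{1-\rho}\log q$, which is strictly smaller. Since $P[i,j]$ has rate at most $U_1$, equality holds in (12).

Substitute $e=1/(4v)$, and put $W_J(t):=|\{\rho:J(\rho)>t\}|$. Equality in (12) says that
$$\int_e^\infty\frac{W_J(t)\,dt}{\sqrt{t^2-e^2}}=\int_0^1\operatorname{arccosh}\big((J(\rho)/e)\vee1\big)\,d\rho=\log\frac{\|J\|}e\qquad(\tfrac14<e<\|J\|).$$
The additive constant was fixed by letting $e\uparrow\|J\|$. The function $\|J\|\sin\pi\rho$ satisfies the same equation, as differentiation in $e$ shows. The Abel transform on the left determines $W_J$ on $(1/4,\infty)$. By symmetry and concavity, this determines $J\vee\frac14$. $\square$

**5. The flux.** We return to the random flux $J$ of Section 3. Define
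$$\mathcal I(J):=\sup_p\Big[\int_0^1pJ-\Lambda(p)\Big],$$
where $p$ ranges over nonnegative continuous functions with compact support in $(0,1)$.

LEMMA 5.1. *We have $\mathbb E\,\mathcal I(J)\le\Phi(s)/s$.*

PROOF. Since $\Lambda$ is continuous in the uniform norm, it suffices to restrict $p$ to a finite set $\mathcal F$ containing 0, and to replace $J$ by $J\wedge M$. Let all supports lie in $[\rho_1,1-\rho_1]$. Put $K=M/\rho_1$ and $\Gamma=M/(\rho_1(1-\rho_1))$. Fix a small $\epsilon$ and a large multiple $R$ of $\epsilon$.

Roll $r$ columns of $\omega$ into a cycle, over the time interval $[0,Rr]$. In the strip of columns within $K\epsilon r+1$ of the seam, add independent Poisson rings of rate $\Gamma$. Cut time into slabs of duration $\epsilon r$. We claim that, with probability tending to 1 as $r\to\infty$, every path across a slab with displacement $j$ satisfies
$$\text{length}-(1-2\rho)j\ge2\big(J(\rho)\wedge M-o(1)\big)\epsilon r\qquad(\rho_1\le\rho\le1-\rho_1). \tag{13}$$
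This is immediate if its total variation exceeds $K\epsilon r$. Otherwise it either avoids the seam or stays in the strip. In the first case (13) follows from the definition of $J$, and in the second from Rost's theorem. The estimates are uniform over endpoints because $D$ is Lipschitz.

Start the process on the cycle from any state. The height function for the labels $\le a$, lifted to $\mathbb Z$, obeys the update rule in Lemma 2.1. After subtracting the linear function of slope $1-2a/r$, it is periodic with oscillation at most $r$. By (13), its minimum grows by at least $2(J(a/r)\wedge M-o(1))Rr$. Each swap counted by $F_a$ raises one height per period by 2. Therefore
$$Y_p:=\frac1r\sum_ap(a/r)F_a(Rr)\ge Rr^2\Big(\int p\,(J\wedge M)-O(1/R)-o(1)\Big).$$

For each $p$, start from a state minimizing the eigenfunction $f$. Under Poisson rings of rate 1 we then have $Ee^{Y_p}\le e^{Rr\Lambda_r(p)}$. The entropy inequality gives
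$$\mathbb E\max_{p\in\mathcal F}\big[Y_p-Rr\Lambda_r(p)\big]\le H+\log|\mathcal F|,$$
where $H$ is the entropy of our rings relative to that Poisson law. The maximum is always nonnegative.

Adding the extra rings both to $\omega$ and to the reference process does not increase relative entropy. Changing the reference rate back to 1 costs at most $\log(1+\Gamma)$ per ring in the strip. So $H\le Rr^2(\Phi(s)/s+O(\epsilon)+o(1))$. Let $r\to\infty$ through even values, then $\epsilon\to0$, then $R\to\infty$. $\square$

If $p$ has integral $\gamma$ and support in $[\epsilon,2\epsilon]$, bounding the row sums of the matrix in Section 4 gives $\Lambda(p)\le2\epsilon e^\gamma$. Hence $\mathcal I(J)\ge\gamma J(0)$ for every $\gamma$, and so $J(0)=0$ almost surely. Theorem 1.3 now applies, and taking $p=p_J$ gives
$$\mathcal I(J)\ge\int_{1/4}^\infty2\log(4e)\,W_J(e)\,de. \tag{14}$$

Next we use the deadline. Let $\underline c(x)$ be the supremum of those $e$ for which there is $\epsilon>0$ such that $\|J\|\ge e$ almost surely on $\{|\xi-\frac12|<|x-\frac12|+\epsilon\}$. This function is symmetric about $\frac12$, nonincreasing in $|x-\frac12|$, and lower semicontinuous. Also $\|J\|\ge\underline c(\xi)$ almost surely.

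LEMMA 5.2. *For every $e\ge0$, we have $B(e):=\mathbb E[W_J(e);\ \underline c(\xi)>e]\ge1-2se$.*

PROOF. The function $B$ is nonincreasing and right-continuous, so $2se+B(e)$ attains its minimum at some $e\ge0$. It suffices to consider this $e$. Write the interval $\{\underline c>e\}$ as $\{|x-\frac12|<\kappa\}$, up to endpoints. On the event $\{\underline c(\xi)>e\}$, let $u$ be minus one half of the right derivative of $W_J$ at $e$. Elsewhere put $u=0$. Minimality and Fatou's lemma give $\mathbb Eu\le s$.

The function $W_J$ is concave on $[0,\|J\|)$, and $c_J(u)=\sup_{0\le t<\|J\|}[2ut+W_J(t)]$. So on $\{\underline c(\xi)>e\}$ we have $c_J(u)=2ue+W_J(e)$.

Suppose $\kappa=\frac12$. A path from column 0 to column $n$ has length at least $n$, so Lemma 3.3 gives $1\le2e\,\mathbb Eu+B(e)\le2se+B(e)$.

Suppose $\kappa<\frac12$. For small $\epsilon>0$, let $O=\{|\xi-\frac12|<\kappa+\epsilon\}$. The event $O\cap\{\|J\|\le e+\epsilon\}$ has positive probability. Increase $u$ by a constant on this event, so that $\mathbb Eu=s$. Since $c_J(u+u')\le c_J(u)+2u'\|J\|$ and $c_J(0)=1$, Lemmas 2.1 and 3.3 give
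$$1\le\mathbb E[c_J(u);O]\le2s(e+\epsilon)+B(e)+2\epsilon.$$
Let $\epsilon\to0$. $\square$

PROPOSITION 5.3 (Flux). *Put $J_*(x,\rho):=s^{-1}\sqrt{x(1-x)}\,\sin\pi\rho$. Almost surely,*
$$J(\rho)\vee\tfrac14=J_*(\xi,\rho)\vee\tfrac14\qquad\text{for all }\rho.$$

PROOF. By Lemma 5.1, (14), Lemma 5.2 and (2),
$$\frac{\Phi(s)}s\ge\mathbb E\,\mathcal I(J)\ge\int_{1/4}^\infty2\log(4e)\,\mathbb EW_J(e)\,de\ge\int_{1/4}^\infty2\log(4e)\,B(e)\,de\ge\frac{\Phi(s)}s.$$
So equality holds throughout. Equality in (14) and Theorem 1.3 show that $J\vee\frac14=(\|J\|\sin\pi\rho)\vee\frac14$. Moreover, $\mathbb EW_J(e)=B(e)=(1-2se)^+$ for almost every $e>1/4$. The first of these identities forces $\|J\|\vee\frac14=\underline c(\xi)\vee\frac14$. The second then reads
$$\frac{2e}\pi\int_e^\infty\frac{\mathbb P(\underline c(\xi)>t)}t\,\frac{dt}{\sqrt{t^2-e^2}}=(1-2se)^+.$$
By Abel inversion, this determines the law of $\underline c(\xi)\vee\frac14$. By symmetry and monotonicity, it determines $\underline c\vee\frac14$ almost everywhere.

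It remains to check that $\underline c(x)=s^{-1}\sqrt{x(1-x)}$ is a solution, that is, that $\{J_*>e\}$ has area $(1-2se)^+$. Map the unit square to the upper unit hemisphere by
$$(z_1,z_2,z_3)=\big(2x-1,\ 2\sqrt{x(1-x)}\cos\pi\rho,\ 2\sqrt{x(1-x)}\sin\pi\rho\big). \tag{15}$$
By Archimedes' theorem, $dx\,d\rho$ becomes normalized surface area, and $z_3$ is uniform on $[0,1]$. Since $J_*=z_3/(2s)$, the area is as required. $\square$

**6. Configurations and trajectories.** Consider the Hamiltonian flow
$$\dot x=\partial_\rho J_*,\qquad\dot\rho=-\partial_xJ_*.$$
In the coordinates (15) it is rotation about the $z_3$-axis with angular speed $\pi/s$. Thus $2x(t)-1=\gamma_z(t)$, where $z$ is the initial value of $(z_1,z_2)$. The invariant region $\{J_*>1/4\}$ corresponds to $z\in\mathbb D_s$. The *action* of an orbit is $\int(2J_*\,dt+(1-2\rho)\,dx)$.

In time $s$, the flow sends $(x,\rho)$ to $(1-x,1-\rho)$. For an orbit with $J_*=e$, the integral of $(1-2\rho)\,dx$ over this half period equals the area enclosed by the orbit, which is $1-2se$. So **every orbit has action exactly 1 over $[0,s]$**.

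For $0<t<s$, let $\mathcal E_t$ be the open ellipse of pairs $(y,x)$ joined in time $t$ by an orbit with $J_*>1/4$. This orbit is unique. Let $G_t(y,x)$ be its action over $[0,t]$.

LEMMA 6.1. *For $0<t<s$, we have $n^{-1}g_{yn}(tn,xn)\to G_t(y,x)$ in probability, uniformly on compact subsets of $\mathcal E_t$.*

PROOF. The functions on the left are Lipschitz in $(y,x)$, so it suffices to treat a single nonconstant orbit. Split it into pieces on which $x$ is monotone, and on each piece apply Lemma 3.3 with $u=1/|\dot x|$. By Proposition 5.3, the concave function $J$ agrees with $J_*$ near the value of $\rho$ on the orbit. With the symmetry of $J$, this gives $c_J(u)=2uJ_*+|1-2\rho|$. So the bound in Lemma 3.3 is the action of the piece. Hence
$$\begin{aligned}\mathbb ED(yn,0;xn,tn)&\le(G_t(y,x)+o(1))n,\\ \mathbb ED(xn,tn;n-yn,T)&\le(1-G_t(y,x)+o(1))n.\end{aligned}$$
By Lemma 2.1, the two distances always add up to at least $n$. Each is also nonnegative.

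To obtain concentration from these bounds, apply Lemma 3.3's construction with its individual blocks. The distance across each block is within $o(R)$ of its mean in $L^1$, on average over blocks. The concatenated paths therefore have lengths at most $(G_t+o(1))n$ and $(1-G_t+o(1))n$ with probability tending to 1. Since the distances sum to at least $n$, both bounds are attained asymptotically. $\square$

The usual formulas for the derivatives of an action give
$$\partial_xG_t=1-2\rho(t),\qquad\partial_yG_t=2\rho(0)-1, \tag{16}$$
where $\rho(\cdot)$ is taken along the orbit from $y$ to $x$.

PROOF OF THEOREM 1.2. The number of particles with label and position in a given rectangle is $-\frac12$ times the mixed difference of $g$ over its corners. By Lemma 6.1 and (16), the scaled permutation matrix on $\mathcal E_t$ converges to the measure $\partial_y\rho(t)\,dy\,dx$. This is the image of $dx\,d\rho$ on $\{J_*>1/4\}$ under the map sending a point of phase space at time $t$ to $(x(0),x(t))$. The flow preserves $dx\,d\rho$, and (15) projects this measure to $\mathrm{Arch}$. The theorem follows. $\square$

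PROOF OF THEOREM 1.1. Consider a particle $k$ with $Z_k\in K$. Let $(x(t),\rho(t))$ be the orbit corresponding to $\gamma_{Z_k}$, and put $y=k/n$. All estimates below hold simultaneously for these particles, with probability tending to 1.

The difference $g_j(t,i)-g_{j-1}(t,i)$ is $1$ if particle $j$ is to the right of column $i$, and $-1$ otherwise. Take the $\epsilon n$ labels just below $k$, or the $\epsilon n$ labels just above $k$. For $(y,x)$ in a compact subset of $\mathcal E_t$, Lemma 6.1 shows that the proportion of either group lying to the right of $xn$ at time $tn$ is
$$\tfrac12\big(1+\partial_yG_t(y,x)\big)+O(\epsilon)+o(1).$$
By (16), the main term equals $\rho(0)$ at $x=x(t)$, and it is strictly decreasing in $x$. In particular, at time $sn/2$ the proportion of either group lying to the right of particle $k$ is $\rho(0)+O(\epsilon)+o(1)$.

Suppose that at a fixed time $t\in(0,s)$, particle $k$ is to the right of $(x(t)+\epsilon')n$. For $\epsilon$ small compared with $\epsilon'$, both proportions are then strictly smaller than at time $s/2$. But a smaller label that has passed particle $k$ stays to its right, which rules out $t>s/2$. A larger label that particle $k$ has passed stays to its left, which rules out $t<s/2$. Deviations to the left are excluded in the same way. This proves convergence at each fixed time.

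The number of steps that particle $k$ has taken by time $tn$ equals $g_k(tn,\eta_{tn}^{-1}(k))$. At each fixed time this is $n$ times the action of its orbit over $[0,t]$, up to $o(n)$. This also holds at $t=0$ and at $t=s$, where the counts are $0$ and $n-1$. The action is uniformly Lipschitz in $t$, so convergence on a fine grid of times gives uniform convergence. Finally, the action increases at rate at least $2J_*>1/2$. So at each time $t<s$ the particle still has steps to take. $\square$

**7. Additional comments and open problems.**

1. *The remaining particles.* Our argument identifies the flux only where it exceeds $1/4$. A formal computation for the cycle suggests the following completion, which we have not proved. Where $4\sqrt{x(1-x)}\le s$, we expect $J=\rho(1-\rho)$. Elsewhere, define $\alpha\in(0,\pi/2)$ by $\sin\alpha=s/(4\sqrt{x(1-x)})$. For $\rho\le\alpha/\pi$ we expect
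$$\pi\rho=\alpha-u\arctan(u\tan\alpha),\qquad u=\sqrt{1-4J}.$$
The remaining particles should follow the characteristics of this flux until they meet a shock coming from an end of the interval, as in [1].

2. *Other deadlines.* We have kept $s$ fixed. Estimates uniform as $s\to0$ would include Dauvergne's theorem as a special case. At the other end, it is natural to ask how the disc $\mathbb D_s$ emerges when $2-s$ is of order $n^{-2/3}$, the scale on which $\beta_*/n$ fluctuates.

3. *Partial asymmetry.* Does a core of sine curves also appear when swaps are allowed in both directions, at unequal rates?
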